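\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Winding numbers and the stability of CR singular CR images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a holomorphic map that embeds a real-analytic generic submanifold $N\subset\C^n$ in $\C^n$. A CR singularity of $F(N)$ is stable if it survives all small holomorphic perturbations of $F$. Lebl, Noell, and Ravisankar found a transversality condition that is sufficient for stability. We give a condition on the winding numbers of $\det DF$ that is necessary and sufficient whenever $N$ is of finite type, and whenever $N$ is of codimension two. The condition is sufficient for every $N$. In each codimension greater than two we construct an example, of infinite type, for which it is not necessary.
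\end{abstract}

\maketitle

\section{Introduction}

Let $N\subset\C^n$ be a real-analytic generic submanifold of real codimension $k$, let $p\in N$, and write $H_pN=T_pN\cap iT_pN$. Let $F$ be a holomorphic map from a neighborhood of $p$ to $\C^n$ such that $F|_N$ is an embedding and $\det DF\not\equiv0$. The submanifold $F(N)$ is called a \emph{CR image}. Its CR singular points are the images of the zeros of $\det DF$ on $N$; see \cite[Proposition 3.2]{LNR}. Both assumptions on $F$ persist near $p$ under small perturbations, and we ask when the singularity persists as well.

\begin{defn}
Suppose $\det DF(p)=0$. The CR singularity at $F(p)$ \emph{can be perturbed away} if, on some neighborhood $W$ of $p$ in $\C^n$, the map $F$ is a uniform limit of holomorphic maps $G_j$ such that $\det DG_j$ has no zeros on $N\cap W$. Otherwise the singularity is \emph{stable}.
\end{defn}

Lebl--Noell--Ravisankar \cite[Theorem 4.1]{LNR} proved that the singularity is stable if
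\begin{equation}\label{eq:LNR}
H_pN\not\subset C_pZ_{\det DF},
\end{equation}
where $Z_\varphi$ denotes the zero set of $\varphi$ and $C_p$ the tangent cone. They also observed that \eqref{eq:LNR} is not necessary. Our aim is an exact criterion.

For a function $f\not\equiv0$ holomorphic near the unit circle, let $\omega_\pm$ be its winding numbers on the circles $|\zeta|=1\pm\delta$ for small $\delta>0$, and put
\[
I(f)=\{\omega\in\mathbb Z:\omega_-\le\omega\le\omega_+\}.
\]
The difference $\omega_+-\omega_-$ counts the zeros of $f$ on the unit circle. If there are none, $I(f)$ consists of the usual winding number.

\begin{defn}
Let $\varphi\not\equiv0$ be holomorphic near $p$, with $\varphi(p)=0$. This zero is \emph{essential} if every neighborhood of $p$ in $N$ contains a real-analytic loop $\gamma$ with $\varphi\circ\gamma\not\equiv0$ and $0\notin I(\varphi\circ\gamma)$. Otherwise it is \emph{inessential}.
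\end{defn}

Our main result, Theorem~\ref{thm:main}, is the equivalence
\begin{equation}\label{eq:main}
\text{the singularity at $F(p)$ is stable}
\iff
\text{the zero of $\det DF$ at $p$ is essential}.
\end{equation}
We prove it for every $N$ of finite type at $p$, in any codimension, and for every $N$ of codimension two. In fact, finite type can be weakened: it is enough that $\det DF$ not vanish identically on the local CR orbit of $p$, or that this orbit be a hypersurface in $N$. In these two cases every singularity that is not stable is perturbed away by a translation $F(Z+\epsilon v)$.

The implication from right to left in \eqref{eq:main} holds for every $N$. It shows that \eqref{eq:LNR} can always be replaced by the weaker condition that $C_pZ_{\det DF}$ is not invariant under translation by $H_pN$; see Corollary~\ref{cor:cone}.

One would like \eqref{eq:main} to hold with no hypothesis on $N$. This is false, and the bound on the codimension is sharp: Theorem~\ref{thm:counter} gives a counterexample whenever $3\le k<n$.

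CR images appear in Ebenfelt--Rothschild \cite{ER} and Lebl--Minor--Shroff--Son--Zhang \cite{LMSSZ}. The reduction of stability to a problem about one holomorphic function comes from \cite{LNR}. Coffman--Lebl \cite{CL} studied the removal of isolated inessential zeros by continuous homotopies, and our terminology is adapted from theirs. Section~\ref{sec:zeros} rests on the propagation theorem of Tr\'epreau \cite{Tr} and Tumanov \cite{Tu}. The inductive use of blow-ups to deform plane curves, as in Section~\ref{sec:two}, goes back to A'Campo and Gusein-Zade; see in particular \cite{GZ}, on removing critical points of functions of two real variables. The parity argument in Section~\ref{sec:counter} is an instance of the fan obstruction of real algebraic geometry \cite{ABR}.

\section{Stable zeros of holomorphic functions on CR submanifolds}\label{sec:zeros}

Let $\varphi\not\equiv0$ be holomorphic near $p$. A zero of $\varphi$ at $p$ \emph{can be perturbed away} if, on some neighborhood $W$ of $p$, the function $\varphi$ is a uniform limit of holomorphic functions without zeros on $N\cap W$. Otherwise the zero is \emph{stable}.

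The argument principle gives $I(fg)=I(f)+I(g)$, and also
\begin{equation}\label{eq:semi}
I(g)\subset I(f)\quad\text{if $g$ is close enough to $f$ on a fixed annulus about the circle.}
\end{equation}

\begin{lemma}\label{lemma:ess}
An essential zero is stable.
\end{lemma}

\begin{proof}
Given $W$, take a loop $\gamma$, contractible in $N\cap W$, with $0\notin I(\varphi\circ\gamma)$. Its holomorphic extension maps a thin annulus into $W$. By \eqref{eq:semi}, $0\notin I(\psi\circ\gamma)$ whenever $\psi$ is close enough to $\varphi$ on $W$. Such a $\psi$ must vanish somewhere on $N\cap W$.
\end{proof}

For the converse we use the local CR orbit $O_p$. It is the germ at $p$ of the real-analytic submanifold of $N$ whose tangent spaces are spanned by the sections of $HN$ and their iterated brackets; see \cite{BER}. It has the same CR dimension as $N$, and its points are joined to $p$ by short piecewise smooth curves tangent to $HN$. Finite type at $p$ means that $O_p$ is open in $N$.

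A \emph{wedge} at $p$ is a set $\{q+v:q\in N\cap W,\ v\in\Gamma,\ |v|<\delta\}$, where $W$ is a neighborhood of $p$ and $\Gamma$ is a nonempty open convex cone in a real complement of $T_pN$.

\begin{thm}[Tr\'epreau \cite{Tr}, Tumanov \cite{Tu}]\label{thm:prop}
Let $f$ be a $C^1$ CR function on a smooth generic submanifold $N$, and let $p,q\in N$ be joined by a piecewise smooth curve tangent to $HN$. If $f$ extends holomorphically to a wedge at $q$, then it extends holomorphically to a wedge at $p$.
\end{thm}

We say that $\varphi$ \emph{has a logarithm at} $q\in N$ if it has a continuous logarithm on $V\setminus Z_\varphi$ for some neighborhood $V$ of $q$ in $N$. This holds at an inessential zero, because continuous loops can be approximated by real-analytic ones.

We also need a version that is inherited by factors. Say that $\varphi$ \emph{has logarithms generically} if it has a logarithm at every point of $N\setminus Y$ near $p$, where $Y$ is a complex subvariety of codimension at least two. We may take $Y\subset Z_\varphi$. At a regular point of $Z_\varphi$, the function $\varphi$ and its factors are, up to units, powers of one local defining function. By adding the singular locus of $Z_\varphi$ to $Y$, we see that every factor of $\varphi$ has logarithms generically if $\varphi$ does.

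\begin{lemma}\label{lemma:log}
Suppose $\varphi\not\equiv0$ on $O_p$. Then $Z_\varphi\cap N$ has codimension at least two in $N$ near $p$. If $\varphi$ also has logarithms generically, then it has a logarithm at $p$.
\end{lemma}

\begin{proof}
By analyticity, some derivative $L_1\cdots L_r\varphi$ along real sections $L_i$ of $HN$ is nonzero at $p$, and hence on a small ball $B\subset N$ about $p$.

Let $Y\subset Z_\varphi$ be a complex subvariety of codimension at least $j$. We claim that $Y\cap B$ has codimension greater than $j$ in $B$. Otherwise, by stratifying, we find a submanifold $S\subset Y\cap B$, of codimension at most $j$ in $B$, that lies in a complex submanifold of dimension at most $n-j$. For $q\in S$,
\[
\dim_\C(T_qS\cap iT_qS)\ge(2n-k-j)-(n-j)=\dim_\C H_qN.
\]
Thus all the $L_i$ are tangent to $S$, and $L_1\cdots L_r\varphi$ vanishes there. This contradiction proves the claim. The case $j=1$ is the first assertion.

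The case $j=2$ shows that $\varphi$ has a logarithm at each point of $B$ outside a real-analytic set of codimension at least three. By transversality, a smooth loop in $B\setminus Z_\varphi$ bounds a smooth map of a disc into $B$ that misses this set and meets $Z_\varphi$ at finitely many points. The winding number of $\varphi$ around each of these points is zero. So it is zero along the loop.
\end{proof}

\begin{prop}\label{prop:translate}
Suppose $\varphi$ has logarithms generically, and either $\varphi\not\equiv0$ on $O_p$ or $O_p$ is a hypersurface in $N$. Then there are $v\in\C^n$, $\epsilon_0>0$, and a neighborhood $W$ of $p$ such that
\[
\varphi(q+\epsilon v)\ne0\qquad\text{for } q\in N\cap W,\quad 0<\epsilon<\epsilon_0 .
\]
\end{prop}

\begin{proof}
First let $\varphi\not\equiv0$ on $O_p$. Using Lemma~\ref{lemma:log}, define $f=\exp(\sqrt2\log\varphi)$ on $N\setminus Z_\varphi$ near $p$, and set $f=0$ on $N\cap Z_\varphi$. Since $|f|=|\varphi|^{\sqrt2}$ and $|df|\le C|\varphi|^{\sqrt2-1}$, this is a $C^1$ CR function. It extends holomorphically to a full neighborhood of any point of $O_p$ where $\varphi\ne0$. By Theorem~\ref{thm:prop}, it extends to a connected wedge at $p$.

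Near a point of the edge where $\varphi\neq0$, the extension is a branch of $\varphi^{\sqrt2}$, by boundary uniqueness. Hence $f\not\equiv0$, and $\varphi\,df=\sqrt2\,f\,d\varphi$ throughout the wedge. If $\varphi$ had a zero in the wedge, the orders of vanishing along a generic complex line through it would satisfy $\operatorname{ord}f=\sqrt2\operatorname{ord}\varphi$. This is impossible for positive integers. So any $v$ in the cone $\Gamma$ of the wedge will do.

Now let $O_p$ be a hypersurface in $N$. Its intrinsic complexification is a smooth complex hypersurface $\{h=0\}$, with $dh_p\ne0$. Write $\varphi=h^a\varphi_1$ with $\varphi_1\not\equiv0$ on $O_p$. The first case gives a cone $\Gamma$ for $\varphi_1$.

On $N$ we have $h=se$, where $s$ is a real defining function of $O_p$. As $N$ is generic, $e(p)\ne0$, and we normalize $e(p)=1$. The nonzero form $\Im dh_p$ vanishes on $T_pN$, so there is $v\in\Gamma$ with $\Im dh_p(v)\neq0$. Then
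\[
h(q+\epsilon v)=s(q)e(q)+\epsilon\bigl(dh_p(v)+o(1)\bigr)\qquad\text{as }(q,\epsilon)\to(p,0).
\]
The coefficients of $s(q)$ and $\epsilon$ are linearly independent over $\R$, so this is nonzero for $\epsilon>0$.
\end{proof}

\section{Perturbing away zeros in codimension two}\label{sec:two}

This section is devoted to the following result.

\begin{prop}\label{prop:two}
If $N$ has codimension two, every inessential zero can be perturbed away.
\end{prop}

By Proposition~\ref{prop:translate}, we may assume that $O_p$ has codimension two in $N$. It is then a complex manifold $X$. Choose coordinates $(\xi,x,y)\in\C^{n-2}\times\C^2$ with
\[
p=0,\qquad X=\{x=y=0\},\qquad T_0N=\C^{n-2}\times\R^2,
\]
and call such coordinates \emph{adapted}. We never change $\xi$. Write $w=(x,y)$, $s=\Re x$, and $u=\Re y$, so that $(\xi,s,u)$ are coordinates on $N$. For fixed $\xi$, the slice $N_\xi\subset\C^2$ is a totally real surface through $0$. Its tangent plane $L_\xi$ at $0$ is close to $\R^2$ and is oriented by $(s,u)$.

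The \emph{leading form} $P(\xi;w)$ of a function $\psi$ is the first homogeneous term in its expansion in $w$ that is not identically zero. A complex linear form without zeros on $L_\xi\setminus\{0\}$ is \emph{positive} or \emph{negative} according as it preserves or reverses orientation as a map $L_\xi\to\C$.

\begin{defn}
A function $\psi$, holomorphic near a closed polydisc $W$ about $0$, is \emph{nondegenerate of type $(a,b)$} on $W$ if it has no zeros on $(N\cap W)\setminus X$ and, for every $(\xi,0)\in W$, the form $P(\xi;\cdot)$ is a nonzero constant times a product of $a$ positive and $b$ negative linear forms.
\end{defn}

Type $(0,0)$ means that $\psi$ has no zeros on $N\cap W$. Types add under multiplication, and the winding number of $\psi$ along a small circle about $0$ in $N_0$ is $a-b$. Changes of coordinates that preserve $\xi$ and $X$ preserve nondegeneracy near $0$, possibly interchanging $a$ and $b$.

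The plan is to approximate $\varphi$ by nondegenerate functions and then to cancel positive factors against negative ones. We begin with the cancellation. The computation is the one behind B\^ocher's theorem on the Jacobian of two binary forms \cite{Bo}.

\begin{lemma}\label{lemma:cancel}
Let $W$ be small, depending only on $N$ and the coordinates. If $\psi$ is nondegenerate of type $(a,b)$ on $W$, with $a,b\ge1$, then it is a uniform limit on $W$ of nondegenerate functions of type $(a-1,b-1)$.
\end{lemma}

\begin{proof}
Put
\[
h=iP\sum_{\ell,\ell'}\frac{\ell_x\ell'_y-\ell_y\ell'_x}{\ell\,\ell'},
\]
where $\ell$ runs over the positive factors of $P$ and $\ell'$ over the negative ones, with multiplicity. This is a form of degree $a+b-2$. It is holomorphic in $\xi$ because the two groups of roots never meet.

Suppose $L_\xi=\R^2$. We may take $\ell=y-\alpha x$ and $\ell'=y-\beta x$ with $\Im\alpha>0>\Im\beta$. The corresponding term of $h/P$ is
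\[
\frac{-i(\alpha-\beta)}{\ell\,\ell'}=\frac{-i}{x^2}\Bigl(\frac1{y/x-\alpha}-\frac1{y/x-\beta}\Bigr),
\]
which has positive real part on $\R^2\setminus\{0\}$. In general $L_\xi=B\R^2$, with $|\arg\det B|<\pi/4$ if $W$ is small. Composition with $B$ multiplies each Jacobian by $\det B$. Therefore $h\neq0$ and $|\arg(h/P)|<3\pi/4$ on $L_\xi\setminus\{0\}$. In particular $h$ has the same winding number as $P$, so it has $a-1$ positive and $b-1$ negative factors.

Points of $N_\xi$ are within $O(|w|^2)$ of $L_\xi$. So there is $\delta>0$ such that $h/\psi$ is never a negative real number on $N\cap W\cap\{0<|w|<\delta\}$. There $\psi+\epsilon h\ne0$ for every $\epsilon>0$. On $N\cap W\cap\{|w|\ge\delta\}$ the same holds for small $\epsilon$, by compactness. The leading form of $\psi+\epsilon h$ is $\epsilon h$.
\end{proof}

Now let $\varphi$ be an irreducible germ that vanishes on $X$ and has logarithms generically. Let $P$ be its leading form, of degree $m\ge1$. We blow up $X$, setting
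\[
\pi(\xi,x,t)=(\xi,x,xt),\qquad E=\{x=0\},\qquad \wt\varphi=x^{-m}\varphi\circ\pi .
\]
Let $\wt N$ be the closure of $\pi^{-1}(N\setminus X)$. The substitution $u=sv$ gives $x=s(1+\cdots)$ and $t=v+\cdots$, where the omitted terms are real analytic in $(\xi,s,v)$ and vanish for $\xi=s=0$. Thus, near each point $(0,0,t_0)$ with $t_0\in\R$, the set $\wt N$ is a real-analytic generic submanifold of codimension two, with coordinates $(\xi,s,v)$.

The hypersurface $\{s=0\}$ of $\wt N$ lies in $E$, so it is tangent to $H\wt N$ by the dimension count in Lemma~\ref{lemma:log}. The slices $\xi=\text{const}$ are totally real, so $H\wt N$ projects isomorphically onto the $\xi$-space. Hence the orbit of $(0,0,t_0)$ lies in $E$ and projects submersively to the $\xi$-space. Finally, $\wt\varphi$ has logarithms generically, since $\pi$ is biholomorphic off $E$ and $E\cap Z_{\wt\varphi}$ has codimension at least two.

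\begin{lemma}\label{lemma:prep}
Either $\varphi$ is nondegenerate near $0$ or, after a real linear change of $w$ and division by a unit, $\varphi$ and $\wt\varphi$ are irreducible Weierstrass polynomials of degree $m$ in $y$ and $t$, respectively.
\end{lemma}

\begin{proof}
We first show that $P(0;\cdot)\not\equiv0$. If not, there are $\xi_0$, a real $t_0$, and $j\ge1$ such that
\[
\wt\varphi(\zeta\xi_0,0,t)=P(\zeta\xi_0;1,t)=\zeta^jg(\zeta,t),\qquad g(0,t_0)\ne0.
\]
The orbit of $(0,0,t_0)$ contains a smooth disc $\zeta\mapsto(\zeta\xi_0,0,t(\zeta))$ with $t(0)=t_0$. Along small circles in this disc, $\wt\varphi$ has no zeros and has winding number $j$. This contradicts Lemma~\ref{lemma:log}.

After a real linear change, $P(0;0,1)\neq0$, so we may take $\varphi$ to be a Weierstrass polynomial of degree $m$ in $y$. As $\varphi\in(x,y)^m$, the function $\wt\varphi$ is a monic polynomial in $t$ over $\C\{\xi,x\}$. A factorization of it into monic polynomials would factor $\varphi$. Hence it is irreducible, and $\wt\varphi(0,0,t)=(t-t_0)^m$ by Hensel's lemma. If $t_0\notin\R$, then $\varphi$ is nondegenerate near $0$. If $t_0\in\R$, replace $y$ by $y-t_0x$.
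\end{proof}

In the second alternative we pass to $(\wt N,\wt\varphi)$ at the origin. Suppose $\wt\varphi$ vanishes on the orbit there. Since $\wt\varphi\not\equiv0$ on $E$, the orbit is not open in $\wt N\cap E$. It is therefore a complex manifold $\wt X=\{x=0,\ t=\tau(\xi)\}$, and we can choose adapted coordinates and repeat the construction. We stop as soon as the current pair $(N,\varphi)$ satisfies one of the following conditions.
\begin{enumerate}[(A)]
\item The function $\varphi$ does not vanish identically on the orbit.
\item The function $\varphi$ is nondegenerate near $0$.
\item In some adapted coordinates, $\varphi$ is a unit times $y$, and $y=0$ on $N\cap\{u=0\}$.
\end{enumerate}

\begin{lemma}\label{lemma:stop}
The process stops after finitely many steps.
\end{lemma}

\begin{proof}
Suppose not, and let $m_0,m_1,\ldots$ be the successive degrees. Fix $J$. By Lemma~\ref{lemma:prep}, for all $\xi$ near $0$ the first $J$ steps restrict to point blow-ups of the plane curve $C_\xi=\{\varphi(\xi,\cdot)=0\}$, at points of multiplicities $m_0,\ldots,m_{J-1}$.

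The discriminant of $\varphi$ is not identically zero, so for a dense set of $\xi$ it has one and the same finite order in $x$. This order is the intersection number of $\varphi(\xi,\cdot)$ and $\varphi_y(\xi,\cdot)$. It is at least twice the delta invariant of $C_\xi$, and hence at least $\sum_{j<J}m_j(m_j-1)$; see \cite{CA} for these facts about plane curves. As $J$ is arbitrary, $m_j=1$ for all large $j$.

Start again from such a stage, and use the Weierstrass polynomial $\varphi$ as the coordinate $y$. On $N\cap\{u=0\}$ write $y=i\kappa(\xi,s)$. The order of $\kappa(\xi,\cdot)$ at $0$ is the intersection number of $C_\xi$ with its image under the antiholomorphic reflection in $N_\xi$. Each center lies on the corresponding lift of $N_\xi$, so it belongs to the strict transforms of both curves. By Noether's formula, the order is at least $J$ for all $\xi$ near $0$. Thus all Taylor coefficients of $\kappa$ at the origin vanish, and $\kappa\equiv0$. This is (C), a contradiction.
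\end{proof}

The next lemma carries approximations back down through one blow-up. Every limit is understood to be uniform on a neighborhood of $0$ that does not depend on the approximating function.

\begin{lemma}\label{lemma:down}
In the second alternative of Lemma~\ref{lemma:prep}, suppose that $\wt\varphi$ is a limit of functions without zeros on $\wt N$, or that $\wt\varphi$ vanishes on the orbit $\wt X$ and is a limit of nondegenerate functions. Then $\varphi$ is a limit of nondegenerate functions.
\end{lemma}

\begin{proof}
Let $\wt\psi$ be one of the approximating functions. Fix a small $\eta>0$, and then a small closed polydisc in $(\xi,x)$ over which all roots of $\wt\varphi$ satisfy $|t|<\eta$. If $\wt\psi$ is close to $\wt\varphi$, Weierstrass preparation on this fixed set writes $\wt\psi$ as a unit times a monic polynomial of degree $m$ in $t$. This polynomial is close to $\wt\varphi$ and has all its roots in $|t|<\eta$. We discard the unit and set
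\[
\psi(\xi,x,y)=x^m\wt\psi(\xi,x,y/x).
\]
On a fixed polydisc $W$, the function $\psi$ is holomorphic and close to $\varphi$. It equals $y^m$ for $x=0$, and its other zeros come from zeros of $\wt\psi$ off $E$. So it has no zeros on $(N\cap W)\setminus X$.

The leading form of $\psi$ is $x^m\wt\psi(\xi,0,y/x)$. Its zeros on $L_\xi\setminus\{0\}$ correspond to zeros of $\wt\psi$ on $\wt N\cap E$. In the first case there are none, and we are done.

In the second case, replace $y$ by $y-\tau(\xi)x$, so that $\wt X=\{x=t=0\}$. By Lemma~\ref{lemma:cancel}, we may assume from the start that $\wt\psi$ has type $(a,0)$ or $(0,a)$. As $\wt X\subset\wt N$, the plane $L_\xi$ contains a real line on which $y=0$. So on $N$,
\[
x=e_1s+e_3u+O(|w|^2),\qquad y=e_2u+e_4s^2+O(|w|\rho),\qquad\text{where }\rho=|u|+s^2.
\]
The $e_i$ are functions of $\xi$ with $e_1(0)=e_2(0)=1$. We take $W$ so small that $|\arg e_2|<\pi/4$. From here on, constants may depend on $\psi$, but $W$ stays fixed.

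The tangent plane to $\wt N_\xi$ at $0$ is given by $x=e_1s$, $t=(e_2v+e_4s)/e_1$. It contains a nonzero vector with $x=0$, so the leading form of $\wt\psi$ is a nonzero multiple of $\prod_{j=1}^a(t-\beta_jx)$. On this plane,
\[
t-\beta_jx=\frac{e_2}{e_1}(v+\mu_js),\qquad \mu_j=\frac{e_4-\beta_je_1^2}{e_2}.
\]
The assumption on the type says that the numbers $\Im\mu_j$ are nonzero and have the same sign. Suppose they are positive; otherwise replace $i\epsilon$ by $-i\epsilon$ below. Then $|u+\mu_js^2|\ge c\rho$, and on $N\setminus X$,
\begin{equation}\label{eq:parabola}
y-\beta_jx^2=e_2(u+\mu_js^2)\bigl(1+O(|w|)\bigr).
\end{equation}

Let $R(x,y)=\prod_j(y-\beta_jx^2)$, whose coefficients are holomorphic in $\xi$. Write $\wt\psi(\xi,0,t)=t^aQ(\xi;1,t)$, where $Q$ is a form of degree $m-a$. We have $Q(\xi;1,0)\neq0$, and $\wt\psi$ has no zeros on $\wt N\setminus\wt X$. So $Q$ has no zeros on $L_\xi\setminus\{0\}$. Hence $|RQ|\ge c\rho^a|w|^{m-a}$ on $N$ near $X$.

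The difference $\wt\psi-Q(\xi;1,t)\prod_j(t-\beta_jx)$ vanishes on $E$ and has order greater than $a$ along $\wt X$. Therefore $\psi-RQ$ is a finite sum of bounded multiples of monomials
\[
x^{m+j-l}y^l,\qquad j\ge1,\quad l\le m,\quad j+l>a.
\]
On $N$ we have $|y|+|x|^2\le C\rho$, so each monomial is $O(\rho^a|w|^{m-a+1})$. For $l\ge a$ this follows from $j\ge1$. For $l<a$ it follows from $m+j-l\ge(m-a+1)+2(a-l)$. Thus $\psi=RQ\,(1+O(|w|))$ on $N$ near $X$.

Finally, put
\[
\psi_\epsilon=\psi+\bigl(R(x,y+i\epsilon)-R(x,y)\bigr)Q.
\]
For small $|w|>0$, the values \eqref{eq:parabola} avoid a fixed sector about the negative imaginary axis. Hence $|R(x,y+i\epsilon)|\ge c|R(x,y)|$ there, uniformly in $\epsilon>0$. It follows that
\[
\psi_\epsilon=Q\cdot\bigl(R(x,y+i\epsilon)+O(|w|)R(x,y)\bigr)\ne0
\]
on $N\cap W\cap\{0<|w|<\delta\}$, with $\delta$ independent of $\epsilon$. For small $\epsilon$ there are no zeros on $N\cap W\cap\{|w|\ge\delta\}$ either. The leading form of $\psi_\epsilon$ is $(i\epsilon)^aQ$, so $\psi_\epsilon$ is nondegenerate on $W$.
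\end{proof}

It remains to control the winding number. Let $\gamma_0$ be a small circle $s^2+u^2=\text{const}$ in $N_0$.

\begin{lemma}\label{lemma:factor}
Let $\varphi$ be an irreducible germ that has logarithms generically. Then, on some polydisc $W$, one of the following holds.
\begin{enumerate}[(i)]
\item The set $Z_\varphi\cap N$ has codimension at least two in $N$, and $\varphi$ is a limit of nondegenerate functions.
\item If $\gamma_0$ is small enough, then $\varphi\circ\gamma_0\not\equiv0$, and for each $\omega\in I(\varphi\circ\gamma_0)$ the function $\varphi$ is a limit of nondegenerate functions with winding number $\omega$ along $\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each step, $\pi$ identifies $Z_{\wt\varphi}\setminus E$ with $Z_\varphi\setminus X$ near the origins. If the process stops at (A), apply Lemma~\ref{lemma:log} and Proposition~\ref{prop:translate} at the last stage and descend by Lemma~\ref{lemma:down}. This gives (i). If it stops at (B), descend from the last function itself to get (i) again.

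Suppose it stops at (C). At the last stage, $y=eu$ and $x=e's+e''u$ on $N$, where $e,e',e''$ are functions with $e(0)=e'(0)=1$ and $e''(0)=0$. It follows that, for small $\epsilon>0$, the four functions
\begin{equation}\label{eq:four}
y+i\epsilon,\qquad y-i\epsilon,\qquad y+i\epsilon x,\qquad y-i\epsilon x
\end{equation}
are nondegenerate on a fixed polydisc.

In the slice $\xi=0$, each strict transform meets the new divisor $E$ only at the origin. So the blow-ups identify the punctured curve $C_0\setminus\{0\}$ with $\{\xi=0,\ y=0,\ x\ne0\}$ at the last stage, and along it they identify the original $\varphi$ with a unit times $y$. The zeros of $\varphi$ on $N_0\setminus\{0\}$ thus form the two halves, $s>0$ and $s<0$, of a real-analytically parametrized arc. A small circle $\gamma_0$ crosses each half once and transversally. Hence $\varphi\circ\gamma_0$ has exactly two zeros on the unit circle, both simple.

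Replacing $y$ by one of the functions \eqref{eq:four} moves these zeros off the circle. The side to which each moves is determined by the sign of $1$, $-1$, $s$, or $-s$, respectively, at the crossing. So all four choices of sides occur. In descending by Lemmas~\ref{lemma:cancel} and~\ref{lemma:down} we only multiply by functions that are nonzero near the crossings, and add terms that can be taken as small as we like once $\epsilon$ is fixed. We can therefore keep the chosen sides. The resulting winding number is $\omega_-$ plus the number of zeros that moved inside, and this gives every element of $I(\varphi\circ\gamma_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $\varphi=\varphi_1\cdots\varphi_J$ with irreducible, possibly repeated, factors. Lemma~\ref{lemma:factor} applies to each. Take a common small polydisc $W$ and a small circle $\gamma_0$. Let $\gamma$ be a generic small translate of $\gamma_0$ in the coordinates $(\xi,s,u)$. Then $\gamma$ is homotopic to $\gamma_0$ in $(N\cap W)\setminus X$ and misses the zeros of the factors satisfying (i). For the other factors, $I(\varphi_j\circ\gamma)\subset I(\varphi_j\circ\gamma_0)$ by \eqref{eq:semi}.

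As the zero is inessential, $0\in I(\varphi\circ\gamma)$. So there are $\omega_j\in I(\varphi_j\circ\gamma)$ with $\sum\omega_j=0$. Each $\varphi_j$ is a limit on $W$ of nondegenerate functions with winding number $\omega_j$ along $\gamma$; in case (i) the winding number is automatic. The products of these functions approximate $\varphi$ and are nondegenerate of types $(a,a)$. Repeated use of Lemma~\ref{lemma:cancel} gives approximations on $W$ of type $(0,0)$.
\end{proof}

\section{Stability of CR singularities}

We now return to maps.

\begin{thm}\label{thm:main}
Let $N\subset\C^n$ be a real-analytic generic submanifold, $p\in N$, and $F$ a holomorphic map from a neighborhood of $p$ to $\C^n$. Suppose that $F|_N$ is an embedding, $\det DF\not\equiv0$, and $\det DF(p)=0$.

If the zero of $\det DF$ at $p$ is essential, then the CR singularity at $F(p)$ is stable. The converse holds under any one of the following hypotheses.
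\begin{enumerate}[(i)]
\item The submanifold $N$ is of finite type at $p$ or, more generally, $\det DF\not\equiv0$ on $O_p$.
\item The orbit $O_p$ is a hypersurface in $N$.
\item The codimension of $N$ is two.
\end{enumerate}
Under (i) or (ii), a singularity that is not stable is perturbed away by the maps $F(Z+\epsilon v)$, for some $v\in\C^n$ and all small $\epsilon>0$.
\end{thm}

\begin{proof}
If $G_j\to F$ uniformly near $p$, then $\det DG_j\to\det DF$ uniformly on a smaller neighborhood. The first assertion thus follows from Lemma~\ref{lemma:ess}.

Suppose the zero is inessential. Under (i) or (ii), apply Proposition~\ref{prop:translate} to $\det DF$.

Under (iii), the complex subspace $\ker DF(p)$ meets $T_pN$ only at $0$, so it is one-dimensional. In suitable holomorphic coordinates centered at $p$ and $F(p)$,
\[
F(Z)=(Z',f(Z)),\qquad Z'=(Z_1,\ldots,Z_{n-1}).
\]
The change of coordinates multiplies the determinant by a unit, so the zero of $\varphi=\partial f/\partial Z_n$ is inessential. Proposition~\ref{prop:two} gives functions $\psi_j\to\varphi$ on a polydisc $W$ with no zeros on $N\cap W$. The maps
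\[
G_j(Z)=\Bigl(Z',\ f(Z',0)+\int_0^{Z_n}\psi_j(Z',\zeta)\,d\zeta\Bigr)
\]
converge to $F$ on $W$, and $\det DG_j=\psi_j$.
\end{proof}

Since a tangent cone contains $0$, the following corollary includes the criterion \eqref{eq:LNR}.

\begin{cor}\label{cor:cone}
For any $N$, the singularity is stable if $C_pZ_{\det DF}$ is not invariant under translation by $H_pN$.
\end{cor}

\begin{proof}
Take coordinates $(z,w)\in\C^{n-k}\times\C^k$ with $p=0$ and $T_0N=\{\Im w=0\}$. The tangent cone is the zero set of the initial homogeneous polynomial $P(z,w)$ of $\det DF$, so $P$ depends on $z$. Choose $s\in\R^k$ such that $P(\cdot,s)$ is nonconstant. Along a large circle $z(\zeta)$ in a suitable complex line, $P(\cdot,s)$ has no zeros and has positive winding number. For small $\epsilon$, the same is true of $\det DF$ along the loop $(\epsilon z(\zeta),\epsilon s+iO(\epsilon^2))$ in $N$. So the zero is essential.
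\end{proof}

In constructing examples we may prescribe the determinant. Indeed, if $k\ge2$, choose linear coordinates centered at $p$ in which the $Z_n$-axis meets $T_pN$ only at $0$. For any holomorphic $\varphi$, the map
\begin{equation}\label{eq:realize}
F(Z)=\Bigl(Z',\int_0^{Z_n}\varphi(Z',\zeta)\,d\zeta\Bigr)
\end{equation}
embeds $N$ near $p$, and $\det DF=\varphi$.

\begin{example}
The tangent cone does not determine stability. Let $N\subset\C^3$ be given by $\Im w_1=|z|^2$, $\Im w_2=|z|^2\Re z$, and let $\det DF=w_1+az^2$. The tangent cone is $\{w_1=0\}$ for every $a\in\C$. If $|a|\le1$, then $\Im\det DF\ge0$ on $N$, and translating $w_1$ by $i\epsilon$ perturbs the singularity away. If $|a|>1$, the restriction of $\det DF$ to $N$ has zeros arbitrarily near $0$ at which it is a submersion to $\C$. So the singularity is stable.
\end{example}

\begin{example}
Loops that meet the zero set are needed in the criterion. Let $N=\R^2\subset\C^2$ and $\det DF=y(x+iy)^2$. The determinant has a continuous logarithm off its zero set in $N$. However, along circles about the origin $I=\{1,2,3\}$, so the singularity is stable.
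\end{example}

\section{A stable inessential singularity in codimension three}\label{sec:counter}

We finish by showing that hypothesis (iii) of Theorem~\ref{thm:main} cannot be extended to any larger codimension.

\begin{thm}\label{thm:counter}
Let $3\le k<n$. There are a real-analytic generic submanifold $N\subset\C^n$ of codimension $k$ and a polynomial map $F$, embedding $N$ near $0$, such that the zero of $\det DF$ at $0$ is inessential and the CR singularity at $F(0)$ is stable.
\end{thm}

By \eqref{eq:realize}, it is enough to find a polynomial with a stable inessential zero. We may also assume $k=3$ and $n=4$, since both properties survive multiplying $N$ by $\R^{k-3}\times\C^{n-k-1}$. Define
\begin{gather*}
b_0=x_1^2-4x_2^2,\qquad b_1=x_2+2x_1,\qquad b_2=x_2-2x_1,\\
r=x_3^4+b_0b_1b_2,\qquad g=(x_3-ib_0)(x_3-ib_1)(x_3-ib_2),
\end{gather*}
and let
\[
N=\bigl\{(z,w)=(z,e^{i|z|^2}x):z\in\C,\ x\in\R^3\bigr\},\qquad \varphi(z,w)=r(w)g(w).
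\]

The form $r$ is irreducible over $\C$, as it defines a smooth plane quartic. The real cone $K=\{x\in\R^3\setminus\{0\}:r(x)=0\}$ has four components: $\pm K_1$, lying over the sectors $\pm x_1\ge2|x_2|$, and $\pm K_2$, lying over $\pm x_2\ge2|x_1|$. The plane $x_3=0$ meets $K$ in eight rays, which we call \emph{edges}. They cut $K$ into eight \emph{faces}. For small $\theta$ and $x\neq0$, the function $g(e^{i\theta}x)$ vanishes exactly on the edges.

On $\pm K_1$ we have $|x|>2|x_2|$. On $\pm K_2$ we have $x_3^2\le2x_2^2$, and so $|x|<2|x_2|$. Thus
\[
\sigma(x)=|x|+2x_2
\]
is negative on $-K_2$ and positive on the other three components. No homogeneous polynomial has these signs, and this is the source of the stability.

\begin{lemma}\label{lemma:iness}
The zero of $\varphi$ at $0$ is inessential.
\end{lemma}

\begin{proof}
On $N\setminus\{x=0\}$, near the origin, consider the real-analytic function
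\[
\Phi_\epsilon=e^{4i|z|^2}\bigl(r(x)+i\epsilon\sigma(x)x_3\bigr)g(w),\qquad\epsilon>0.
\]
It vanishes only when $x$ lies on an edge. On a given edge exactly one $b_j$ vanishes, and $(x_3,b_j)$ are transverse coordinates. Nearby, $b_0b_1b_2=-\kappa\sigma b_j$ with $\kappa>0$. Indeed, $b_1b_2<0$ on the edges of $\pm K_1$, while on the edges of $\pm K_2$ we have $b_0<0$ and the remaining linear factor equals $2x_2$. Hence
\[
r+i\epsilon\sigma x_3=i\sigma(\epsilon x_3+i\kappa b_j)+x_3^4 .
\]
This winds once around the edge, in the direction opposite to that of $x_3-ib_j$. So $\Phi_\epsilon$ has winding number zero around each edge. Small circles around the edges generate the first homology of the complement of the edges and $\{x=0\}$. Thus $\Phi_\epsilon$ has winding number zero along every loop in this complement.

Let $\gamma$ be a small real-analytic loop with $\varphi\circ\gamma\not\equiv0$. A generic small translate $\gamma'$ in the variable $x$ lies in that complement. For small $\epsilon$, \eqref{eq:semi} gives
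\[
\{0\}=I(\Phi_\epsilon\circ\gamma')\subset I(\varphi\circ\gamma')\subset I(\varphi\circ\gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We must show that the zero is stable. Suppose that $\psi_j\to\varphi$ uniformly on a neighborhood of $0$ in which the $\psi_j$ have no zeros on $N$.

For $x$ in a fixed small ball and $0\le\theta<\theta_0$, the function $\psi_j(\cdot,e^{i\theta}x)$ has no zeros on $|z|^2=\theta$. The number of its zeros in $|z|^2\le\theta$ is then independent of $\theta$, and so it is zero. From now on we set $z=0$ and regard $\psi_j$ as a function of $w$. On a fixed ball it has no zeros in
\[
\Sigma=\{\lambda x:\lambda\in\Lambda,\ x\in\R^3\},\qquad \Lambda=\{\lambda\ne0:0<\arg\lambda<\theta_0\}.
\]
Note that $0\in\Sigma$.

Let $\mathbf e=(0,0,1)$. Call a sequence $\psi_j$ of holomorphic functions on a ball about $0\in\C^3$ \emph{admissible of order $m$} if it has the following three properties.
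\begin{enumerate}[(a)]
\item The $\psi_j$ have no zeros in $\Sigma$.
\item They converge uniformly to $rG$, where $G$ is holomorphic and has order $m\le3$ at $0$.
\item For each $x\in K$ outside finitely many rays and each sufficiently small $\lambda\in\Lambda$, the function $t\mapsto(rG)(\lambda(x+t\mathbf e))$ has a simple zero at $0$, and the zero $t_j(\lambda,x)$ of $\psi_j(\lambda(x+t\mathbf e))$ that tends to it satisfies
\begin{equation}\label{eq:side}
\sigma(x)\Im t_j(\lambda,x)<0\qquad\text{for large }j.
\end{equation}
\end{enumerate}
We show that our sequence is admissible, and that every admissible sequence produces one of smaller order. Since orders are nonnegative, this is a contradiction.

\emph{Step 1: the original sequence is admissible.}
Only \eqref{eq:side} needs proof. Fix $x$ in a face and a small $\lambda\in\Lambda$. We work in $\lambda\R^3$, which we identify with a slice $z=\text{const}$ of $N$.

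Take a small circle $\gamma$ around an edge of that face. Along it, $r$ is a constant times a real function with two simple zeros, and $g$ has winding number $\pm1$. So $I(\varphi\circ\gamma)$ is $\{0,1,2\}$ or $\{-2,-1,0\}$. In either case there is only one way to move the two zeros off the circle and obtain winding number zero. Both $\psi_j$ and $\Phi_\epsilon$ have winding number zero along $\gamma$, so they move the zeros to the same sides. From the formula for $\Phi_\epsilon$, we conclude that $\Im r(w/\lambda)$ has the sign of $-\sigma x_3$ at the displaced zeros of $\psi_j$.

Now deform the short arc of $\gamma$ that crosses our face, through real-analytic arcs transverse to the face, into a segment through $\lambda x$ parallel to $\lambda\mathbf e$. For large $j$, the nearby zero of $\psi_j$ on the complexified arc moves continuously, and by (a) it never lies on the real arc. So the sign of $\Im r(w/\lambda)$ at this zero does not change. On the final segment, $r(x+t\mathbf e)=4x_3^3t+O(t^2)$, with real coefficients. This gives \eqref{eq:side}.

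\emph{Step 2: rescaling.}
Let $\psi_j$ be any admissible sequence. Let $Q$ be the initial homogeneous polynomial of $G$, and put $D=m+4$. Expand $\psi_j=\sum_l\psi_{j,l}$ in homogeneous polynomials, and set
\[
\rho_j=\max_{l<D}\|\psi_{j,l}\|^{1/(D-l)},\qquad \widehat\psi_j(w)=\rho_j^{-D}\psi_j(\rho_jw),
\]
where the norm is the supremum on the unit ball. We have $\rho_j\to0$, and $\rho_j>0$ because $\psi_j(0)\ne0$. By Cauchy's estimates, a subsequence of $\widehat\psi_j$ converges locally uniformly on $\C^3$ to a polynomial
\[
\Psi=rQ+\sum_{l<D}\Psi_l,
\]
in which the homogeneous terms $\Psi_l$ are not all zero. For $w$ in a bounded set and small $|\lambda|\ge\rho_j$, we also have
\[
\bigl|\lambda^{-D}\psi_j(\lambda w)-r(w)Q(w)\bigr|\le C\Bigl(\frac{\rho_j}{|\lambda|}+|\lambda|+\|\psi_{j,D}-rQ\|\Bigr).
\]

As $\deg Q\le3$, the form $Q$ vanishes on only finitely many rays of $K$. Fix $x\in K$ as in (c), with $x_3Q(x)\ne0$. By Rouch\'e's theorem there are $\eta,R>0$ such that, for large $j$ and $R\rho_j\le|\lambda|\le1/R$, the function $\psi_j(\lambda(x+t\mathbf e))$ has exactly one zero $t_j(\lambda,x)$ in $|t|<\eta$. This zero is continuous in $\lambda$ and is not real for $\lambda\in\Lambda$. So \eqref{eq:side} holds for all $\lambda\in\Lambda$ in this range. Passing to the limit, the zero $t(\lambda)$ of $\Psi(\lambda(x+t\mathbf e))$ in $|t|<\eta$ satisfies
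\begin{equation}\label{eq:limit}
\sigma(x)\Im t(\lambda)\le0\qquad\text{for }\lambda\in\Lambda,\ |\lambda|\ge R.
\end{equation}

\emph{Step 3: $r$ divides $\Psi$.}
Suppose not, and let $l$ be the largest index such that $r$ does not divide $\Psi_l$. As $\lambda\to\infty$,
\[
t(\lambda)=-\frac{\Psi_l(x)}{4x_3^3Q(x)}\,\lambda^{l-D}+O\bigl(|\lambda|^{l-D-1}\bigr).
\]
For $0<\theta<\theta_0$, consider the real homogeneous polynomial
\[
H_\theta(x)=x_3\Im\bigl(e^{i(l-D)\theta}\Psi_l(x)\overline{Q(x)}\bigr).
\]
By \eqref{eq:limit} and continuity, $\sigma H_\theta\ge0$ on $K$. If $H_\theta$ has odd degree, then it vanishes on $K_1$, since $\sigma>0$ on both $K_1$ and $-K_1$. If it has even degree, then it vanishes on $K_2$, since $\sigma$ has opposite signs on $K_2$ and $-K_2$.

Each $K_i$ is Zariski dense in $\{r=0\}$, so $r$ divides $H_\theta$. Using two nearby values of $\theta$, we find that $r$ divides $\Psi_l\overline Q$. This is impossible, because $r$ is irreducible and divides neither factor.

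\emph{Step 4: the rescaled sequence is admissible.}
Write $\Psi=r\widehat G$. The top-degree part of $\widehat G$ is $Q$, and some lower part is nonzero. So the order of $\widehat G$ at $0$ is less than $m$. The sequence $\widehat\psi_j$ satisfies (a) and (b), and we check (c).

If $x$ is real and $r(x)Q(x)\ne0$, then $\lambda\mapsto\Psi(\lambda x)$ is a nonzero polynomial. By (a) and Hurwitz's theorem, $\widehat G(\lambda x)\ne0$ for $\lambda\in\Lambda$. A second application of Hurwitz's theorem extends this to all real $x$ with $Q(x)\ne0$.

For $x$ as in Step 2, therefore, $t=0$ is a simple zero of $\Psi(\lambda(x+t\mathbf e))$ for every $\lambda\in\Lambda$. Along any compact path in $\Lambda$ and for large $j$, the nearby zero of $\widehat\psi_j(\lambda(x+t\mathbf e))$ is continuous and is not real. By Step 2 it satisfies \eqref{eq:side} when $|\lambda|\ge R$, and so it does for every $\lambda\in\Lambda$. Thus $\widehat\psi_j$ is admissible of order less than $m$, and the proof is complete.
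\end{proof}

In these examples the orbit of the origin has codimension $k\ge3$ in $N$. In terms of the codimension of the orbit, one case is left undecided by Theorems~\ref{thm:main} and~\ref{thm:counter}.

\begin{question}
Does \eqref{eq:main} hold when $k\ge3$, the orbit $O_p$ has codimension two in $N$, and $\det DF$ vanishes on $O_p$?
\end{question}

\end{document}
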